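\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{On the tautological ring of Humbert--Edge varieties}
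\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humbert curves belong to a family of complete intersections of diagonal quadrics $X\subset\PP^n$ that exists in every dimension $d$. We prove that for $n\le 3d+1$, every such $X$ has a multiplicative Chow--K\"unneth decomposition, and the tautological ring of every power of $X$ injects into cohomology. The bound is optimal for every $d$: when $n\ge 3d+2$, both statements fail for the very general $X$. The case $(d,n)=(1,4)$ is a theorem of Laterveer.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^\ast(Y)$ be the Chow ring, with rational coefficients, of a smooth complex projective variety $Y$. When $Y$ is an abelian variety or a K3 surface, this ring carries a second grading compatible with intersection \cite{Beau}, \cite{BV}. The \emph{multiplicative Chow--K\"unneth (MCK) decompositions} of Shen--Vial \cite{SV} express this property at the level of motives.

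A curve has an MCK decomposition exactly when its Ceresa cycle is torsion for a suitable base point \cite[Proposition 3.1]{FLV}. Hyperelliptic curves qualify. Laterveer \cite{Lat} showed that the same is true of \emph{Humbert curves}, the smooth intersections of three diagonal quadrics in $\PP^4$, and that the tautological rings of their powers inject into cohomology. Qiu--Zhang \cite{QZ} and Laga--Shnidman \cite{LS} obtained further curves from general criteria involving the automorphism group. It is suggested in \cite[Section 4]{Lat} that the analogous curves in $\PP^n$ should have an MCK decomposition for every $n$.

We settle the question for the very general member of the corresponding family in every dimension. A \emph{Humbert--Edge variety of dimension $d$ and type $n$} is a complete intersection $X\subset\PP^n$ given by
\begin{equation}\label{eqs}
\sum_{i=0}^n \lambda_i^j\,x_i^2=0\qquad (j=0,\ldots,n-d-1),
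\end{equation}
where $1\le d<n$ and $\lambda_0,\ldots,\lambda_n\in\C$ are distinct. We write $\ell\in A^1(X)$ for the hyperplane class.

\begin{nonumbering}[=Theorems \ref{main}, \ref{main1} and \ref{main2}]
Let $X$ be a Humbert--Edge variety of dimension $d$ and type $n$, and let
\[ R^\ast(X^m):=\bigl\langle (p_{ij})^\ast\Delta_X,\ (p_k)^\ast\ell\bigr\rangle\ \subset\ A^\ast(X^m) \]
be the $\QQ$-subalgebra generated by the diagonals and the hyperplane classes.
\begin{enumerate}
\item If $n\le 3d+1$, then $X$ has an MCK decomposition, $X$ satisfies condition $(\star)$ of Fu--Vial, and
\[ R^\ast(X^m)\ \hookrightarrow\ H^\ast(X^m,\QQ)\qquad\hbox{for all }m\ge1 .\]
\item If $n\ge 3d+2$ and $3d+3$ of the $\lambda_i$ are algebraically independent over $\QQ$, then $X$ has no MCK decomposition, and $R^\ast(X^3)$ does not inject into cohomology.
\end{enumerate}
\end{nonumbering}

The main theorem of \cite{Lat} is the extremal case $n=3d+1$ for $d=1$. In general, the extremal varieties are cut out by $2d+1$ quadrics, have ample canonical class $d\,\ell$, and depend on $3d-1$ parameters. In higher dimension, MCK decompositions were known for intersections of two quadrics \cite{L2} and for even-dimensional intersections of three quadrics \cite{L3}; see also \cite{Xu} on the multiplicativity of complete intersections. For $d=1$, part (2) disproves the suggestion of \cite{Lat} for every $n\ge5$. Counterexamples for curves can also be extracted from Bloch's work on the Fermat quartic (Remark \ref{curves}), so the principal novelty lies in the case $d\ge2$ of both parts.

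The varieties \eqref{eqs} were studied by Terasoma \cite{Ter}, who showed that they are quotients of powers of a curve. The resulting description of their motive was used in \cite{L0} to study zero-cycles. As in \cite{Lat}, we split the motive under the group of sign changes. For curves of type $4$, the obstruction to multiplicativity then vanishes for reasons of signs alone. This is no longer so for $d\ge2$, and we use instead that the obstruction is annihilated by theta divisors, so that hard Lefschetz forces it to vanish. The argument is akin to Beauville's derivation of the relations on trigonal Jacobians \cite[Section 4]{Beau2}. For part (2), we detect the obstruction in the cohomology of a family over a real $d$-dimensional torus. This is in the spirit of the evaluation of Johnson's invariants on abelian cycles by Church--Farb \cite{CF}.

\begin{convention}
Chow groups and cohomology have rational coefficients. We use contravariant Chow motives \cite{Sc}, with unit $\one$ and Lefschetz motive $\LL$, so that $A^i(Y)=\Hom(\LL^i,h(Y))$. The motive $h(Y)$ is a commutative algebra with a trace $\int_Y\colon h(Y)\to\LL^{\dim Y}$. Symmetric powers of motives are the images of the averaging idempotents. A formula such as $x\mapsto\int_Y\ell\cdot x$ denotes the corresponding composition of morphisms of motives.
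\end{convention}

\section{Preliminaries}

\subsection{Humbert--Edge varieties}

Put $F(t)=\prod_i(t-\lambda_i)$. We have $\sum_iQ(\lambda_i)/F'(\lambda_i)=0$ for every polynomial $Q$ of degree $<n$. Hence the solutions of \eqref{eqs} are given by $x_i^2=P(\lambda_i)/F'(\lambda_i)$ with $\deg P\le d$. Rescaling the coordinates, we obtain the model that we use from now on:
\begin{equation}\label{model}
X=X_d(\lambda)=\bigl\{[x]\in\PP^n\ \big\vert\ x_i^2=P(\lambda_i)\ \hbox{for all $i$, for some $P$ of degree}\le d\bigr\}.
\end{equation}
At most $d$ coordinates vanish at any point, so $X$ is smooth by the Jacobian criterion. It is connected, of degree $2^{n-d}$, and $K_X=(n-2d-1)\ell$.

\begin{notation}
Let $G\cong(\ZZ/2\ZZ)^n$ be the group generated by the sign changes $\sigma_i\colon x_i\mapsto -x_i$. The quotient map is $f\colon X\to\PP^d$, $x\mapsto[P]$, and $f^\ast\mathcal O(1)=\mathcal O(2)$. The characters of $G$ are the $\chi_S$, where $S\subset\{0,\ldots,n\}$ has even cardinality and $\chi_S(\sigma_i)=-1$ exactly when $i\in S$.

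Let $C=X_1(\lambda)$. For $\chi=\chi_S\ne1$, the quotient $C/\ker\chi$ is the curve
\[ C_\chi\colon\quad y^2=\prod_{i\in S}(t-\lambda_i),\qquad\hbox{of genus } g_\chi=\tfrac12|S|-1 .\]
Its Jacobian is denoted $J_\chi$.
\end{notation}

\begin{proposition}[Terasoma \cite{Ter}]\label{quot}
Let $K$ be the kernel of the product map $G^d\to G$, and let $\Gamma=K\rtimes\mathfrak S_d$. Coordinatewise multiplication defines a morphism $q\colon C^d\to X$ that identifies $X$ with $C^d/\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{model}, $q$ is well defined and lies over the multiplication of polynomials $(\PP^1)^d\to\PP^d$. It is thus finite of degree $|G|^{d-1}d!=|\Gamma|$. It is invariant under $\Gamma$, which acts faithfully, and $X$ is normal.
\end{proof}

\subsection{The motive of Humbert--Edge varieties}

We need two standard results. First, motives built from curves by sums, tensor products and direct summands are finite-dimensional, and a finite-dimensional motive without cohomology is zero \cite{Kim}. The second concerns the canonical decomposition $h(J)=\bigoplus_k h^k(J)$ of an abelian variety.

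\begin{theorem}[K\"unnemann \cite{Ku}; see also {\cite[Section 5]{Sc}}]\label{lef}
Let $J$ be an abelian variety of dimension $g$, with a symmetric ample class $\Theta$. Multiplication gives isomorphisms $\sym^kh^1(J)\cong h^k(J)$, and these motives vanish for $k>2g$. For $g\le k\le 2g$, multiplication by $\Theta^{k-g}$ is an isomorphism $\LL^{k-g}\otimes h^{2g-k}(J)\to h^k(J)$.
\end{theorem}

Let $\pi_\chi=|G|^{-1}\sum_\sigma\chi(\sigma)\Gamma_\sigma\in A^d(X\times X)$, where $\Gamma_\sigma$ is the graph of $\sigma$. These are symmetric, mutually orthogonal projectors with sum $\Delta_X$. For $\chi\neq1$ we set $M_\chi=(X,\pi_\chi)$. The same objects for the curve $C$ are denoted $\theta_\chi\in A^1(C\times C)$ and $V_\chi=(C,\theta_\chi)$.

The motive $V_\chi$ is the anti-invariant part of $h(C_\chi)$, so $V_\chi\cong h^1(J_\chi)$. We also regard $\theta_\chi$ as a morphism $\LL\to\sym^2V_\chi=h^2(J_\chi)$. As such it is a non-zero multiple of the symmetric theta class when $g_\chi>0$. Indeed, $A^1(h^2(J_\chi))$ injects into cohomology, and both classes are proportional to the inverse of the intersection form.

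\begin{proposition}\label{splitting}
There is a decomposition
\[ h(X)=\bigoplus_{i=0}^d\LL^i\ \oplus\ M,\qquad M=\bigoplus_{\chi\ne1}M_\chi ,\]
in which $\LL^i$ is embedded by $\ell^i$, and the projection onto $\LL^i$ is $x\mapsto2^{d-n}\int_X\ell^{d-i}x$. Moreover, $q^\ast$ induces isomorphisms $M_\chi\cong\sym^dV_\chi$. In particular, $M$ is finite-dimensional and its cohomology lies in degree $d$.
\end{proposition}

\begin{proof}
The projector onto $h(X)^G$ is
\begin{equation}\label{tate}
\pi_1=|G|^{-1}(f\times f)^\ast\Delta_{\PP^d}=2^{d-n}\sum_{i=0}^d\ell^i\times\ell^{d-i}.
\end{equation}
By Proposition \ref{quot}, $q^\ast$ is an isomorphism of algebras $h(X)\cong(h(C)^{\otimes d})^\Gamma$. A character $(\chi_1,\ldots,\chi_d)$ of $G^d$ is trivial on $K$ exactly when all $\chi_k$ are equal. So the $K$-invariant part of $h(C)^{\otimes d}$ is $(h(C)^G)^{\otimes d}\oplus\bigoplus_{\chi\ne1}V_\chi^{\otimes d}$. It remains to take $\mathfrak S_d$-invariants.
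\end{proof}

\begin{lemma}\label{hyp}
Multiplication by $\ell$ is zero on $M$. Consequently, the product $M\otimes M\to h(X)$ factors through $\LL^d\oplus M$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_S\ne1$, choose $i\in S$, and let $\iota$ be the inclusion of the smooth hyperplane section $\{x_i=0\}$. Then $\iota^\ast\sigma_i^\ast=\iota^\ast$, while $\sigma_i^\ast=-1$ on $M_\chi$. Hence $\iota^\ast$ vanishes on $M_\chi$, and so does multiplication by $\ell$, which is $\iota_\ast\iota^\ast$. The last assertion follows from the formula for the projection onto $\LL^i$.
\end{proof}

\subsection{MCK decompositions}

\begin{definition}[Shen--Vial \cite{SV}]
A \emph{Chow--K\"unneth decomposition} of a smooth projective variety $Y$ is a decomposition $h(Y)=\bigoplus_kh^k(Y)$ in which $h^k(Y)$ has cohomology $H^k(Y)$. It is an \emph{MCK decomposition} if, for all $j$ and $k$, the product $h^j(Y)\otimes h^k(Y)\to h(Y)$ factors through $h^{j+k}(Y)$.
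\end{definition}

\begin{theorem}[O'Sullivan {\cite[Theorem 6.2.5]{OS}}]\label{os}
On every abelian variety $J$ there is a graded subalgebra of $A^\ast(J)$, whose elements we call \emph{distinguished}, that maps isomorphically onto the ring of cycles modulo numerical equivalence. These subalgebras contain the symmetric divisors, and are stable under pull-back and push-forward along homomorphisms.
\end{theorem}

It follows that distinguished correspondences are stable under composition and tensor product. They include the graphs of homomorphisms, and hence the projectors onto the $h^k(J)$.

\begin{definition}[Fu--Vial \cite{FV}]
A \emph{marking} of $Y$ is an isomorphism of $h(Y)$ with a motive cut out, by a distinguished projector, of a finite sum of Tate twists of motives of abelian varieties. Transporting distinguished cycles along its tensor powers gives subspaces $D^\ast(Y^m)\subset A^\ast(Y^m)$. The variety $Y$ \emph{satisfies $(\star)$} if, for some marking, the small diagonal $\Delta^{sm}_Y$ lies in $D^\ast(Y^3)$ and the Chern classes lie in $D^\ast(Y)$.
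\end{definition}

By Theorem \ref{os}, $D^\ast(Y^m)$ injects into cycles modulo numerical equivalence, and therefore into cohomology.

\subsection{MCK decompositions for Humbert--Edge varieties}

Let $\tau=\Delta_X-\pi_1$ be the projector onto $M$, and put
\[ \delta_X:=(\tau\times\tau\times\tau)_\ast\Delta_X^{sm}\ \in\ A^{2d}(X^3).\]
As a morphism, $\delta_X$ is the trilinear form $M^{\otimes3}\to\LL^d$, $x\otimes y\otimes z\mapsto\int_Xxyz$. Expanding the definition by means of \eqref{tate} shows that $\delta_X\in R^\ast(X^3)$. The class of $\delta_X$ lies both in $H^d(X)^{\otimes3}$ and in $H^{4d}(X^3)$, so $\delta_X$ is homologically trivial.

\begin{proposition}\label{crit}
\begin{enumerate}
\item If $\delta_X=0$, then the decomposition of Proposition \ref{splitting}, with $\LL^i$ in degree $2i$ and $M$ in degree $d$, is MCK.
\item If $X$ has any MCK decomposition and $(d,n)\ne(1,3)$, then $\delta_X=0$.
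\end{enumerate}
\end{proposition}

\begin{proof}
(1) The pairing $x\otimes y\mapsto\int_Xxy$ is perfect on $M$, and $M$ is orthogonal to $h(X)^G$. So $\delta_X=0$ says that the component $M\otimes M\to M$ of the product is zero. By Lemma \ref{hyp}, the only components of the product that can be non-zero are then
\begin{equation}\label{table}
\LL^i\otimes\LL^j\xrightarrow{\ \mathrm{id}\ }\LL^{i+j}\ \ (i+j\le d),\qquad
\one\otimes M\xrightarrow{\ \mathrm{id}\ }M,\qquad
M_\chi\otimes M_\chi\longrightarrow\LL^d,
\end{equation}
up to the order of the factors. All of these respect degrees.

(2) Fix an MCK decomposition, and give $\LL^i$ degree $2i$. Call a morphism \emph{graded} if it preserves degrees. The product is graded. The unit and the trace are graded because they are elements of $A^0(X)$, which injects into cohomology. Hence the pairing $h(X)\otimes h(X)\to\LL^d$ is graded, and so is its inverse, the diagonal $\LL^d\to h(X)\otimes h(X)$.

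We claim that $\ell\colon\LL\to h(X)$ is graded. If $d\ge2$, this holds because $H^1(X)=0$, so that $A^1(X)$ injects into cohomology. If $d=1$, composing the diagonal with the product gives the graded morphism $-K_X=(3-n)\ell$, and $n\ne3$.

By \eqref{tate}, the projectors $\pi_1$ and $\tau$ are now graded. So $M$ is the sum of its homogeneous parts. Those of degree $\ne d$ are finite-dimensional and have no cohomology, so they vanish. Thus $\delta_X\colon M^{\otimes3}\to\LL^d$ is a graded morphism from degree $3d$ to degree $2d$, and it is zero.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $X$ be a Humbert--Edge variety of dimension $d$ and type $n\le3d+1$. Then $\delta_X=0$, and $X$ has an MCK decomposition.
\end{theorem}

\begin{proof}
By Proposition \ref{crit}, it suffices to show that $\delta_X$ vanishes on $M_{\chi_1}\otimes M_{\chi_2}\otimes M_{\chi_3}$ for all non-trivial characters $\chi_j=\chi_{S_j}$. Since the trace is $G$-invariant, we may assume $\chi_1\chi_2\chi_3=1$. Write $V_j$ and $g_j$ for $V_{\chi_j}$ and $g_{\chi_j}$, and put $\theta=\theta_{\chi_1}$.

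Every index belongs to none or to exactly two of the $S_j$. Therefore $\sum_j(2g_j+2)\le2(n+1)$, which gives
\[ g_1+g_2+g_3\ \le\ n-2\ <\ 3d .\]
After renumbering, $g_1<d$. If $d=1$, then $V_1=0$ and we are done. So we assume $d\ge2$.

Let $\nu\colon V_1\otimes V_2\otimes V_3\to\LL$ be the product on $C$ followed by the trace. By Propositions \ref{quot} and \ref{splitting}, the morphism to be studied is $|\Gamma|^{-1}$ times the restriction of
\[ \nu^{\otimes d}\colon\ V_1^{\otimes d}\otimes V_2^{\otimes d}\otimes V_3^{\otimes d}\ \longrightarrow\ \LL^d \]
to $\sym^dV_1\otimes\sym^dV_2\otimes\sym^dV_3$.

\smallskip
\noindent\emph{Step 1: contracting two copies of $\nu$ gives zero.}
Consider the morphism
\[ c\colon\ \LL\otimes(V_2\otimes V_3)^{\otimes2}\ \xrightarrow{\ \theta\otimes\mathrm{id}\ }\ V_1^{\otimes2}\otimes(V_2\otimes V_3)^{\otimes2}\ \xrightarrow{\ \nu^{\otimes2}\ }\ \LL^2 .\]
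It is given by
\[ y\otimes z\otimes y'\otimes z'\ \longmapsto\ \int_{C\times C}\theta\cdot(yz\times y'z').\]
The product $V_2\otimes V_3\to h(C)$ factors through $V_1$, so we may replace the projector $\theta$ by $\Delta_C$ in this formula. Hence $c$ is a Tate twist of
\[ y\otimes z\otimes y'\otimes z'\ \longmapsto\ \int_C(yy')(zz').\]
Now $V_j\otimes V_j\to h(C)$ factors through $h(C)^G=\one\oplus\LL$. By Lemma \ref{hyp} applied to $C$, it factors through $\LL$. The product $\LL\otimes\LL\to h(C)$ is $\ell^2=0$. Therefore $c=0$.

\smallskip
\noindent\emph{Step 2: hard Lefschetz.}
Consider
\[ e\colon\ \LL\otimes V_1^{\otimes(d-2)}\ \xrightarrow{\ \theta\otimes\mathrm{id}\ }\ V_1^{\otimes d}\ \longrightarrow\ \sym^dV_1 .\]
This is a split epimorphism. Indeed, if $d>2g_1$ the target is zero. If $g_1<d\le2g_1$, the isomorphism given by $\Theta^{d-g_1}$ in Theorem \ref{lef} factors through multiplication by $\Theta$, which is proportional to $\theta$.

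It therefore suffices to show that $\nu^{\otimes d}\circ(e\otimes\mathrm{id})=0$. This composition is an average of $d!$ morphisms. In each of them, $\theta$ is inserted into the $V_1$-arguments of two different copies of $\nu$. So each is, up to a permutation of factors, equal to $c\otimes\nu^{\otimes(d-2)}$, which vanishes by Step 1.
\end{proof}

\begin{theorem}\label{main1}
Let $X$ be a Humbert--Edge variety with $\delta_X=0$, for instance one with $n\le3d+1$. Then $X$ satisfies $(\star)$. For every $m$, the subalgebra of $A^\ast(X^m)$ generated by the pull-backs of $\ell$ and of the graphs $\Gamma_\sigma$, $\sigma\in G$, injects into cohomology. In particular, so does $R^\ast(X^m)$.
\end{theorem}

\begin{proof}
The motive $\sym^dh^1(J_\chi)$ is cut out of $h(J_\chi^d)$ by a distinguished projector. So Proposition \ref{splitting} provides a marking.

We check that the product on $h(X)$ is distinguished for this marking. Among its components \eqref{table}, only the pairings $M_\chi\otimes M_\chi\to\LL^d$ need attention. Up to a scalar, such a pairing is the restriction of the $d$-th tensor power of the pairing $V_\chi\otimes V_\chi\to\LL$. The latter belongs to
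\[ \Hom\bigl(h^1(J_\chi)^{\otimes2},\LL\bigr)\cong\End(J_\chi)\otimes\QQ .\]
This group is unchanged on passing to numerical equivalence \cite[Section 3]{Sc}. By Theorem \ref{os}, all its elements are distinguished.

It follows that $D^\ast(X^m)$ is a subalgebra of $A^\ast(X^m)$. The unit is distinguished, so these subalgebras are stable under pull-back along projections. The powers of $\ell$ are distinguished by construction. Hence so are $\pi_1$ and the Chern classes of $X$.

For $\chi\ne1$, the cycle $(q\times q)^\ast\pi_\chi$ is a multiple of
\[ \sum_{\rho\in\mathfrak S_d}\ \prod_{k=1}^d\,(p_{k,\,d+\rho(k)})^\ast\theta_\chi .\]
Under the marking, $\theta_\chi$ is a symmetric divisor on $J_\chi\times J_\chi$, so $\pi_\chi$ is distinguished. Therefore all the graphs $\Gamma_\sigma=\sum_\chi\chi(\sigma)\pi_\chi$ are distinguished, and so is $\Delta^{sm}_X=(p_{12})^\ast\Delta_X\cdot(p_{13})^\ast\Delta_X$. This proves $(\star)$. The subalgebra in the statement is contained in $D^\ast(X^m)$, which injects into cohomology.
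\end{proof}

\begin{theorem}\label{main2}
Let $X=X_d(\lambda)$ have type $n\ge3d+2$, and assume that $3d+3$ of the $\lambda_i$ are algebraically independent over $\QQ$. Then $\delta_X\ne0$. Consequently, $X$ has no MCK decomposition, and $R^\ast(X^3)$ does not inject into cohomology.
\end{theorem}

\begin{proof}
The last sentence follows from Proposition \ref{crit} and the fact that $\delta_X$ is tautological and homologically trivial.

Forgetting all but the $3d+3$ chosen coordinates gives a finite quotient map from $X$ onto a Humbert--Edge variety $X'$ of type $3d+2$. Pull-back identifies the motive $M$ of $X'$ with a summand of that of $X$, and on this summand $\delta_X$ is a non-zero multiple of $\delta_{X'}$. So we may assume $n=3d+2$. Suppose that $\delta_X=0$.

\smallskip
\noindent\emph{Step 1: spreading out.}
Let $B\subset\mathbb A^{3d+3}_\QQ$ be the space of distinct $\lambda_i$, and let $\XX\to B$ and $\CC\to B$ be the families defined by \eqref{model}. The cycle $\delta_X$ is a fibre of a cycle $\delta$ on $\XX\times_B\XX\times_B\XX$. Namely, $\delta$ is obtained by applying $1-|G|^{-1}\sum_\sigma\sigma$ to each factor of the relative small diagonal. Rational Chow groups inject under field extensions, so $\delta$ vanishes on the generic fibre. It therefore vanishes over a non-empty Zariski open subset $U\subset B$.

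Let $T\to U(\C)$ be a smooth map from a closed oriented manifold, and let $\XX_T$ be the pulled-back family. The cohomology class of $\delta$ vanishes over $T$. Hence $\int_{\XX_T}\alpha_1\alpha_2\alpha_3=0$ whenever the $\alpha_j\in H^\ast(\XX_T)$ are eigenclasses for non-trivial characters of $G$. By Poincar\'e duality on $\XX_T$, we get
\begin{equation}\label{zero}
\alpha_1\alpha_2=0\quad\hbox{for all }\alpha_j\in H^\ast(\XX_T)_{\chi_j},\ \hbox{whenever $\chi_1,\chi_2$ are distinct and non-trivial.}
\end{equation}
We will construct a counterexample to \eqref{zero}.

\smallskip
\noindent\emph{Step 2: a torus in $U$.}
Rename the $3d+3$ parameters as $b_0,\ldots,b_{d+2}$ and $a_1,a_1',\ldots,a_d,a_d'$. We call $\{a_k,a_k'\}$ the \emph{$k$-th pair}. Let $\Phi$ be a non-zero polynomial vanishing outside $U$. Substitute $a_k'=(1+\varepsilon_k)a_k$, with constants $0<\varepsilon_k<\frac12$ chosen so that $\Phi$ remains non-zero as a polynomial in the other variables. Now choose positive real values
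\[ b_0\ll b_1\ll a_1\ll b_2\ll a_2\ll\cdots\ll b_d\ll a_d\ll b_{d+1}\ll b_{d+2}, \]
each sufficiently large in terms of the previous ones. We can arrange that $b_k<\frac12a_k$ and $\frac32a_k<b_{k+1}$. We can also arrange that the lexicographically leading term of $\Phi$ is larger in absolute value than the sum of the absolute values of the other terms.

Keep the $b_i$ fixed, and multiply the $k$-th pair by $e^{\sqrt{-1}\phi_k}$. This does not change the absolute value of any term of $\Phi$. So we obtain a map
\[ T:=(\RR/4\pi\ZZ)^d\ \longrightarrow\ U(\C),\]
with coordinates $\phi_1,\ldots,\phi_d$ on $T$. The $k$-th pair stays inside the annulus $N_k=\{b_k\le|t|\le b_{k+1}\}$.

\smallskip
\noindent\emph{Step 3: the characters and the classes.}
Identifying indices with branch points, let
\begin{align*}
S_1&=\{b_0,b_1,\ldots,b_{d+1}\}\cup\{a_k,a_k'\ \vert\ k\hbox{ even}\},\\
S_2&=\{b_1,\ldots,b_{d+1}\}\cup\{a_k,a_k'\ \vert\ k\hbox{ odd}\},
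\end{align*}
and add $b_{d+2}$ to the one set that has odd cardinality. Let $\chi_j=\chi_{S_j}$, and let $\CC_j\to T$ be the family of curves $C_{\chi_j}$. Write $C_j$ for its fibre over $\phi=0$. Each pair lies in exactly one of the $S_j$. Counting gives the following parity rule:
\begin{quote}
a circle $|t|=r$ in the interior of $N_k$, avoiding the $k$-th pair, encloses an odd number of points of $S_j$ if the $k$-th pair lies in $S_j$, and an even number otherwise.
\end{quote}

The monodromy of $\CC_j\to T$ on $H^1(C_j)$ is trivial. To see this, consider the loop $0\le\phi_k\le4\pi$. If the $k$-th pair is not in $S_j$, the curve does not move. Otherwise, one full turn of the pair acts on $\PP^1$ by opposite Dehn twists along two concentric circles, one on each side of the pair. Each circle encloses an odd number of branch points, so its preimage in $C_j$ is a connected separating curve. Two full turns act on $C_j$ by opposite Dehn twists along these two separating curves, and such twists act trivially on cohomology.

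The part of the fibre cohomology on which the hyperelliptic involution acts by $-1$ is concentrated in degree $1$. So the Leray spectral sequence identifies the anti-invariant part $H^1(\CC_j)^-$ with $H^1(C_j)$.

For $k=1,\ldots,d$, consider the circle
\[ |t-a_k|=\tfrac12a_k\quad\hbox{if the $k$-th pair lies in $S_j$},\qquad |t|=\tfrac32a_k\quad\hbox{otherwise}.\]
It encloses an even number of points of $S_j$, so it lifts to a simple closed curve $\gamma_{j,k}$ on $C_j$. Join $b_k$ to $a_k$ in the first case, and $b_k$ to $b_{k+1}$ in the second, by an arc in $N_k$ that crosses the circle once and meets $S_j$ only at its ends. The preimage of this arc is a closed curve that crosses $\gamma_{j,k}$ once and misses $\gamma_{j,l}$ for $l\ne k$. Thus $\gamma_{j,1},\ldots,\gamma_{j,d}$ are linearly independent in homology. Choose classes $u_{j,1},\ldots,u_{j,d}\in H^1(\CC_j)^-$ with
\[ \langle u_{j,l},\gamma_{j,k}\rangle=1\ \hbox{ if }k=l,\qquad \langle u_{j,l},\gamma_{j,k}\rangle=0\ \hbox{ if }k\ne l,\]
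and pull them back to $\CC_T$. On the $d$-fold fibre product $\CC_T^d$ over $T$, put
\[ \alpha_j=\sum_{\rho\in\mathfrak S_d}\sgn(\rho)\ (p_1)^\ast u_{j,\rho(1)}\cdots(p_d)^\ast u_{j,\rho(d)}.\]
This class is $\Gamma$-invariant. By Proposition \ref{quot}, it descends to a class $\alpha_j\in H^d(\XX_T)_{\chi_j}$.

\smallskip
\noindent\emph{Step 4: the product is non-zero.}
Let $Z=T\times(\RR/4\pi\ZZ)^d$, with coordinates $(\phi,\psi)$. For each $k$, define a map $Z\to T\times\PP^1$ over $T$ by
\[ t=a_k\,e^{\sqrt{-1}\phi_k}\bigl(1+\tfrac12e^{\sqrt{-1}\psi_k}\bigr).\]
It avoids the branch locus of $\CC_T\to T\times\PP^1$. Both this map and the family are $2\pi$-periodic in every variable, and $G$ has exponent $2$. So the map lifts to $s_k\colon Z\to\CC_T$.

We evaluate $(s_k)^\ast u_{j,l}$ on the coordinate circles of $Z$. Note that $u_{j,l}$ vanishes on any loop in the ramification locus of $\CC_j\to T\times\PP^1$, because it is anti-invariant.
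\begin{itemize}
\item On the $\psi_i$-circle with $i\ne k$, the map $s_k$ is constant, so the value is $0$.
\item On the $\phi_i$-circle with $i\ne k$, the coordinate $t$ is constant, and the branch points in $N_k$ do not move. Sliding $t$ inside $N_k$ to $b_k\in S_j$ deforms the loop into the ramification locus. The value is $0$.
\item Suppose the $k$-th pair lies in $S_j$. The $\psi_k$-circle maps to a loop in $C_j$ of class $\pm2\gamma_{j,k}$. The image of the $\phi_k$-circle deforms into the ramification locus, by sliding $t$ to the moving branch point $a_ke^{\sqrt{-1}\phi_k}$.
\item Suppose the $k$-th pair does not lie in $S_j$. The image of the $\psi_k$-circle in $C_j$ is contractible. Along the $\phi_k$-circle the curve $C_j$ is constant, and the image has class $\pm2\gamma_{j,k}$.
\end{itemize}
Hence $(s_k)^\ast u_{j,l}=0$ for $l\ne k$. Moreover, $(s_k)^\ast u_{j,k}$ is a non-zero multiple of $[d\psi_k]$ if the $k$-th pair lies in $S_j$, and of $[d\phi_k]$ otherwise. Each pair lies in exactly one of $S_1$ and $S_2$. So the pull-back of $\alpha_1\alpha_2$ under $(s_1,\ldots,s_d)\colon Z\to\CC_T^d$ is a non-zero multiple of
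\[ [d\phi_1\wedge d\psi_1\wedge\cdots\wedge d\phi_d\wedge d\psi_d]\ \in\ H^{2d}(Z,\RR).\]
This contradicts \eqref{zero}.
\end{proof}

\section{Closing remarks}

\begin{remark}
For $n\le3d+1$, the list \eqref{table} gives
\[ A^i(X)\cdot A^j(X)\ \subset\ \QQ\,\ell^{i+j}\qquad\hbox{for all }i,j>0 .\]
For $(d,n)=(2,5)$, this is the property of K3 surfaces discovered in \cite{BV}. It persists for the surfaces of general type with $n=6$ and $n=7$.
\end{remark}

\begin{remark}\label{curves}
The quotient of the Fermat quartic by its sign changes is a conic with six branch points. The Fermat quartic is therefore dominated by a Humbert--Edge curve of type $5$. Its Ceresa cycle has infinite order \cite{Bl}, and vanishing of the modified diagonal passes to quotients \cite[Section 2]{QZ}. So this curve of type $5$ has no MCK decomposition. We do not know whether some special Humbert--Edge curve of type $\ge5$ has one.
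\end{remark}

\begin{remark}
For $d\ge2$, some hypothesis on the $\lambda_i$ in Theorem \ref{main2} is expected to be necessary. Indeed, the Abel--Jacobi class of $\delta_X$ vanishes, because $M^{\otimes3}$ has no cohomology in degree $4d-1$. If the $\lambda_i$ are algebraic numbers, the Bloch--Beilinson conjectures then predict that $\delta_X=0$ for every $n$.
\end{remark}

\begin{remark}
Part (1) of the theorem does not extend to arbitrary diagonal quadrics. Let $v_1,v_2,v_3,w_1,w_2,w_3,z$ be linear forms on $\C^3$ in general position, and let $X\subset\PP^6$ be the surface obtained by extracting their square roots. It is a smooth intersection of four diagonal quadrics, and $\delta_X$ is defined as before.

On the line $L_v\subset\PP^2$ joining $\{v_1=v_2=0\}$ to $\{v_3=z=0\}$, the form $v_1v_2v_3z$ is a square. So the preimage of $L_v$ in $X$ splits into two halves; let $D_v$ be their difference. Define $L_w$ and $D_w$ in the same way, and let $p=L_v\cap L_w$. The cycle $D_v\cdot D_w$ pushes forward to a non-zero multiple of $p^+-p^-$, where $p^\pm$ are the points above $p$ on the nodal K3 surface $y^2=v_1v_2v_3w_1w_2w_3$. As $z$ varies, $p$ sweeps out a dense subset of the plane. The covering involution acts by $-1$ on the holomorphic $2$-form, so Mumford's theorem \cite{Mum} shows that $p^+-p^-\ne0$ for very general $z$. Since $D_v$, $D_w$ and their product lie in non-trivial eigenspaces, $\delta_X\ne0$. Thus $R^\ast(X^3)$ does not inject into cohomology, although $n=6\le3d+1$.
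\end{remark}

\end{document}
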